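\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\sfB}{\mathsf B}
\newcommand{\strip}{\mathbb S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\paragraph}[1]{\medskip\noindent{\bf #1.}}

\title{Thin lanes and the chemical speed of random walk\\ on critical 2D percolation}
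\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in $T$ steps, random walk on the incipient infinite cluster of $\Z^2$ travels a chemical distance of at most $T^{1/\beta+o(1)}$ in mean square, where
\[
   \beta=2+\frac{2-\eta_1}{6(2-\eta_3)}=2+\frac{91}{384}\approx 2.237,
\]
and $\eta_1=5/48$, $\eta_3=2/3$ are the one- and three-arm exponents. The theorem of Ganguly and Lee, evaluated at the now known arm exponents, gives $\beta\approx2.133$.

Their argument, like Kesten's, rests on the thinness of the backbone. We replace the backbone by the set of vertices through which a breadth-first search can still escape. This gives a criterion for subdiffusivity on reversible random graphs of polynomial growth. For percolation we verify it using Cardy's formula, recently established on the square lattice, and a variational identity of Hadamard type.
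\end{abstract}

\tableofcontents

\section{Introduction}

Declare each edge of $\Z^2$ open with probability $1/2$, independently, and write $\Pr$ for the resulting measure. This is critical bond percolation, and all of its open clusters are finite. Kesten \cite{Kes86a} showed that if the origin is conditioned to be connected to distance $N$, then the conditional laws converge as $N\to\infty$ to a measure $\nu$. Under $\nu$, the cluster $G$ of the origin is infinite. It is called the {\em incipient infinite cluster} (IIC).

Let $\{X_t\}$ be simple random walk on $G$ started at the origin, and let $\dist_G$ be the graph metric of $G$, also called the {\em chemical distance}. Kesten \cite{Kes86b} proved that the Euclidean displacement of the walk is subdiffusive. Ganguly and Lee \cite{GL22} proved the stronger statement that the chemical displacement is subdiffusive, with an explicit exponent. Our aim is to improve that exponent.

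\paragraph{Arm exponents and conformal invariance}
Let $\cS(n)=[-n,n]^2\cap\Z^2$, and let $\partial\cS(n)$ be its inner vertex boundary. Let $\pi_1(n)$ be the probability that an open path joins $0$ to $\partial\cS(n)$. Let $\pi_2(n)$ be the probability that there are two such paths, disjoint except at $0$. Let $\pi_3(n)$ be the probability that, in addition to these two paths, a closed dual path joins a face incident to $0$ to a face incident to $\partial\cS(n)$.

\begin{theorem}[\cite{OAI26}, with \cite{LSW02,SW01}]\label{thm:input}
Critical bond percolation on $\Z^2$ has the following properties.
\begin{enumerate}
\item[(i)] Let $Q$ be a Jordan quadrilateral that is conformally equivalent to $[0,\ell]\times[0,\pi]$. As the mesh tends to $0$, the probability of an open left-right crossing of $Q$ converges to the value given by Cardy's formula. This value is at most $Ce^{-\ell/3}$, for a universal constant $C$.
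\item[(ii)] $\pi_1(n)=n^{-\eta_1+o(1)}$ and $\pi_3(n)=n^{-\eta_3+o(1)}$, where $\eta_1=5/48$ and $\eta_3=2/3$.
\end{enumerate}
\end{theorem}

For site percolation on the triangular lattice, (i) is Smirnov's theorem \cite{Smi01}. For $\Z^2$, Cardy's formula and convergence to $\mathrm{SLE}_6$ and $\mathrm{CLE}_6$ are established in the recent preprint \cite{OAI26}, and (ii) follows from this convergence by the arguments of \cite{LSW02,SW01}. We use conformal invariance only through Theorem~\ref{thm:input}. Remark~\ref{rem:rsw} records what our method gives without it.

The exponent of $\pi_2$ was computed from the scaling limit, in the setting of the triangular lattice, by Nolin, Qian, Sun and Zhuang \cite{NQSZ23}. Its value is $0.35666\ldots$. The proof of our main theorem does not use it.

\paragraph{Lanes and harmonic measure}
A large cluster in a box of side $n$ has about $V=n^2\pi_1(n)$ vertices. About $n^2\pi_2(n)$ of them have two long disjoint arms. These form the backbone, and the others lie in dead ends. The arguments of \cite{Kes86b,GL22} turn the ratio of these two numbers into a bound on the speed.

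We work with a smaller set. Grow chemical balls around a set of sources. Call a vertex a {\em lane} if, at the moment it is reached, a long open path leaves it without returning to the ball. This is a variant of the lanes used for resistance estimates in mean-field percolation by Nachmias and Peres \cite{NP08} and by Kozma and Nachmias \cite{KN09}. The distance from the sources is uniformly close to a function that changes only at lanes. So if lanes are rare, the walk is slow to change that distance.

Here is why lanes should be rare. Let $h(z)$ be the harmonic measure of $z$, seen from far away in the complement of the ball, at the moment $z$ is reached. The complement of the ball is unexplored, so Cardy's formula suggests that $z$ is a lane with conditional probability about $h(z)^{1/3}$. By Hadamard's variational formula, adding $z$ increases the capacity of the ball by about $h(z)^2$. The total increase is bounded, however the ball grows. H\"older's inequality then bounds the expected number of lanes by
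\[
   \sum_z h(z)^{1/3}\le V^{5/6}\Big(\sum_z h(z)^2\Big)^{1/6}\lesssim V^{5/6}=n^{455/288+o(1)}.
\]
The exponent $455/288\approx1.580$ is smaller than the dimension of the backbone, which is about $1.643$. Section~\ref{sec:arms} makes this argument rigorous.

\paragraph{The rate of escape}
As in \cite{GL22}, we measure the speed by the exponent
\[
   \underline\beta^*=\liminf_{T\to\infty}\frac{2\log T}{\log\E\big[\max_{0\le t\le T}\dist_G(X_0,X_t)^2\big]},
\]
where the expectation is over both the graph and the walk. It is a lower bound for the annealed walk dimension, in the chemical and in the Euclidean metric.

\begin{theorem}\label{thm:main}
For random walk on the IIC of $\Z^2$,
\[
   \underline\beta^*\ge2+\frac{2-\eta_1}{6(2-\eta_3)}=2+\frac{91}{384}.
\]
Equivalently, $\E\big[\max_{0\le t\le T}\dist_G(X_0,X_t)^2\big]\le T^{768/859+o(1)}$ as $T\to\infty$.
\end{theorem}

The main theorem of \cite{GL22} states that
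\begin{equation}\label{eq:GL}
   \underline\beta^*\ge2+\frac{\eta_{21}}{2-\eta_1}
   \qquad\text{whenever}\quad \pi_2(n)\le n^{-\eta_{21}+o(1)}\pi_1(n).
\end{equation}
With the exponent from \cite{NQSZ23} this is about $2.133$, against $2.237$ in Theorem~\ref{thm:main}.

Since then, \DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY26} have constructed the scaling limit of the walk on the triangular lattice. They show that the chemical distance exponent $d_{\min}$ and the resistance exponent $\zeta$ exist and that the Einstein relation holds, so the almost sure chemical walk dimension is $(2-\eta_1+\zeta)/d_{\min}$. The bounds recorded there, $\zeta\ge3/4$ and $d_{\min}<4/3$ \cite{DHS21}, do not by themselves show that this exceeds $2$. Combining their work with the backbone argument gives $2+\eta_{21}/d_{\min}>2.189$, which is the best explicit bound we can extract from the literature. Even at the simulated value $d_{\min}\approx1.131$, this expression is only about $2.223$.

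We do not determine the true exponent. The simulations quoted in \cite{DMMY26} put it near $2.54$.

Our method also applies after all dead ends have been deleted, where the mechanism behind \eqref{eq:GL} gives nothing. The incipient infinite backbone is defined in Section~\ref{sec:backbone}.

\begin{theorem}\label{thm:backbone}
Let $\eta_2$ satisfy $\pi_2(n)\ge n^{-\eta_2-o(1)}$. Then random walk on the incipient infinite backbone satisfies, in the graph metric of the backbone,
\[
   \underline\beta^*\ge2+\frac34\Big(\frac{121}{288}-\eta_2\Big).
\]
\end{theorem}

For the value of $\eta_2$ found in \cite{NQSZ23}, the right-hand side exceeds $2.047$. Both theorems are deduced from a general criterion, Theorem~\ref{thm:general}.

\subsection{Preliminaries}

We write $B_G(x,r)$ for the closed ball in a graph $G$, and $B(x,r)$ for the Euclidean disk. The notation $a\lesssim b$ means that $a\le Cb$ for a universal constant $C$, and subscripts indicate the parameters on which $C$ may depend. Edges of $\Z^2$ are viewed as closed segments in the complex plane. An {\em open curve} is a curve contained in the union of the open edges.

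Besides the Harris and BK inequalities, we use two standard facts.
\begin{enumerate}
\item[(P1)] For every $M$ there is a $c>0$ such that the following holds for all $a\ge0$. If a set has diameter at most $M(a+1)$, then with probability at least $c$ it meets no open curve of diameter at least $a$. For large $a$ this follows from the Russo--Seymour--Welsh theorem and the Harris inequality. For bounded $a$, one closes every edge that meets the set.
\item[(P2)] For $j\in\{1,2,3\}$, let $\pi_j(a,b)$ be the probability that arms of the types defining $\pi_j$ cross the annulus between $\partial\cS(a)$ and $\partial\cS(b)$. Then $\pi_j(a)\pi_j(a,b)\lesssim\pi_j(b)$ and $\pi_j(a)\lesssim\pi_j(2a)$; see \cite{Kes87,Nol08}. In particular, $\pi_j$ decays at most polynomially.
\end{enumerate}

\subsection{Reversible random networks}

Let $G$ be a random connected, locally finite graph with a marked connected subgraph $H$ and a root $X_0\in V(H)$. Let $\{X_t\}$ be simple random walk on $H$. Except in Section~\ref{sec:backbone}, we take $H=G$. The network $(G,H,X_0)$ is {\em reversible} if $(G,H,X_0,X_1)$ and $(G,H,X_1,X_0)$ have the same law, up to isomorphism. The network seen from $X_t$ is then a stationary reversible Markov chain. This remains true if i.i.d.\ marks are added to the vertices.

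The IIC is unimodular, by a theorem of J\'arai \cite{Jar03}; see \cite[\S3]{GL22}. It therefore becomes reversible when its law is biased by the degree of the root \cite{BC12}. The bias changes expectations of nonnegative quantities by a factor of at most $4$.

The next lemma comes from the forward/backward martingale decomposition \cite{LZ88,NPSS06}.

\begin{lemma}\label{lem:maximal}
If $\{\xi_t\}$ is a stationary reversible Markov chain and $g$ is a bounded measurable function, then for $T\ge1$,
\[
   \E\Big[\max_{0\le t\le T}|g(\xi_t)-g(\xi_0)|^2\Big]\lesssim T\,\E|g(\xi_1)-g(\xi_0)|^2.
\]
\end{lemma}

\begin{proof}
Let $P$ be the transition operator. The variables $D_t=g(\xi_t)-Pg(\xi_{t-1})$ are martingale differences. The variables $D'_t=g(\xi_t)-Pg(\xi_{t+1})$ are martingale differences in reversed time. Each has second moment at most $\E|g(\xi_1)-g(\xi_0)|^2$, and
\[
   g(\xi_{2k})-g(\xi_0)=\sum_{i=1}^k\big(D_{2i}-D'_{2i-2}\big).
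\]
Doob's inequality gives the claim for even times. For odd times, start from $\xi_1$.
\end{proof}

\section{Subdiffusivity from thin lanes}

\subsection{The thin lane condition}

\begin{definition}[Lanes]
Let $A\subseteq V(G)$ and let $r\ge1$ be an integer. A vertex $z$ is an {\em $r$-lane for $A$} if $t=\dist_G(z,A)$ satisfies $r\le t<\infty$ and there is a path starting at $z$ such that:
\begin{enumerate}
\item all of its vertices other than $z$ are at distance greater than $t$ from $A$;
\item its last vertex is at distance at least $t+r$ from $A$.
\end{enumerate}
\end{definition}

\begin{assumption}\label{ass:general}
The network $(G,H,X_0)$ is reversible, and there are constants $C_1,d$ such that almost surely $|B_G(x,r)|\le C_1r^d$ for all $x\in V(G)$ and $r\ge1$.
\end{assumption}

For $j\ge1$, let $A_j$ contain each vertex of $G$ independently with probability $2^{-j}$. Given the network, these sets are independent of the walk. Define
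\[
   \lambda(r)=\sup_{j\ge1}\ \mathrm{Prob}\big[X_0\text{ is an $r$-lane for }A_j\big].
\]

\begin{theorem}\label{thm:general}
Under Assumption~\ref{ass:general}, for all integers $r\ge1$ and $T\ge2$,
\[
   \E\Big[\max_{0\le t\le T}\dist_G(X_0,X_t)^2\Big]\lesssim_{C_1,d}(\log T)^2\big(r^2+T\lambda(r)\big).
\]
In particular, if $\lambda(r)\le r^{-\eta+o(1)}$ for some $\eta\ge0$, then $\underline\beta^*\ge2+\eta$.
\end{theorem}

\subsection{Distance functions and their flattening}

Fix $T$, and for $A\subseteq V(G)$ put $f_A=\min(\dist_G(\cdot,A),T)$. We first cut the peaks off $f_A$. This operation is known in image analysis as grayscale reconstruction \cite{Vin93}.

\begin{lemma}\label{lem:flatten}
For $x\in V(G)$, define
\[
   g_A(x)=\max\Big\{r,\ \max_\gamma\,\min\big(\min_{v\in\gamma}f_A(v),\ f_A(\gamma_{\mathrm{end}})-r\big)\Big\},
\]
where $\gamma$ ranges over finite walks in $G$ starting at $x$, and $\gamma_{\mathrm{end}}$ is the last vertex of $\gamma$. Then $|g_A-f_A|\le r$. Moreover, if $y,z$ are adjacent and $g_A(y)>g_A(z)$, then $g_A(y)=g_A(z)+1$ and $z$ is an $r$-lane for $A$.
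\end{lemma}

\begin{proof}
We drop the subscript $A$. The walk of length zero shows that $g\ge f-r$, and clearly $g\le\max(r,f)\le f+r$.

Suppose that $y,z$ are adjacent and $g(y)>g(z)$. Then $g(y)>r$, so there is a walk $\gamma$ from $y$ with $f\ge g(y)$ on $\gamma$ and $f(\gamma_{\mathrm{end}})\ge g(y)+r$. Prepending $z$ to $\gamma$ shows that $g(z)\ge\min(f(z),g(y))$. Hence
\[
   f(z)\le g(z)<g(y)\le f(y)\le f(z)+1.
\]
All these numbers are integers, so $f(z)=g(z)=t$ and $g(y)=t+1$, for some $t$ with $r\le t<T$. Thus $t=\dist_G(z,A)$, and $\gamma$ shows that $z$ is an $r$-lane.
\end{proof}

Next we recall the argument of Bourgain \cite{Bou85}, which recovers the metric from the functions $f_{A_j}$. Let $J$ be the least integer with $2^J>C_1T^d$, and let $\E_A$ denote expectation over the sets $A_j$ alone.

\begin{lemma}\label{lem:bourgain}
If $\dist_G(x,y)\le T$, then $\dist_G(x,y)\le22\sum_{j=1}^J\E_A|f_{A_j}(x)-f_{A_j}(y)|$.
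\end{lemma}

\begin{proof}
Put $R=\lceil\dist_G(x,y)/2\rceil$. Let $r_j$ be the smaller of $R$ and the least radius at which the balls around $x$ and $y$ both have at least $2^j$ vertices. Then $r_0=0$ and $r_J=R$.

Suppose that $r_j>r_{j-1}$. After possibly exchanging $x$ and $y$, we have $|B_G(x,r_j-1)|<2^j$ and $|B_G(y,r_{j-1})|\ge2^{j-1}$. These two balls are disjoint. With probability at least $\frac14(1-e^{-1/2})>\frac1{11}$, the set $A_j$ misses the first and meets the second. On that event, $f_{A_j}(x)-f_{A_j}(y)\ge r_j-r_{j-1}$. Now sum over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Fix $j$ and write $g=g_{A_j}$. The value $g(x)$ is a bounded function of the marked network rooted at $x$. By Lemma~\ref{lem:flatten}, $|g(X_1)-g(X_0)|$ is at most $1$, and it vanishes unless $X_0$ or $X_1$ is an $r$-lane. By stationarity, its second moment is at most $2\lambda(r)$. Lemma~\ref{lem:maximal} and the bound $|g-f_{A_j}|\le r$ give
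\[
   \E\Big[\max_{t\le T}|f_{A_j}(X_t)-f_{A_j}(X_0)|^2\Big]\lesssim r^2+T\lambda(r).
\]
By Lemma~\ref{lem:bourgain} and the Cauchy--Schwarz inequality,
\[
   \max_{t\le T}\dist_G(X_0,X_t)^2\lesssim J\sum_{j=1}^J\E_A\Big[\max_{t\le T}|f_{A_j}(X_t)-f_{A_j}(X_0)|^2\Big].
\]
Taking expectations proves the first claim. For the second, take $r=\lceil T^{1/(2+\eta)}\rceil$. \qed

\section{Arms in the complement of a growing set}\label{sec:arms}

Call $K\subseteq\cS(3n)$ {\em anchored} if every vertex of $K$ is joined to $\partial\cS(3n)$ by a lattice path in $K$. For $z\in\cS(n)$, let $\alpha(z,K)$ be the $\Pr$-probability that some lattice neighbor of $z$ is joined to $z+\partial\cS(n)$ by an open path in $\cS(3n)\setminus K$. This section proves the following estimate for deterministic sets.

\begin{theorem}\label{thm:six}
For every $\e>0$, every $n\ge1$ and all anchored sets $\emptyset=K_{-1}\subseteq K_0\subseteq K_1\subseteq\cdots$,
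\[
   \sum_{t\ge0}\ \sum_{z\in(K_t\setminus K_{t-1})\cap\cS(n)}\alpha(z,K_t)^6\lesssim_\e n^\e.
\]
\end{theorem}

There are two difficulties in carrying out the heuristic of the introduction. First, we need Cardy's bound uniformly over arbitrarily rough domains. Second, the complement of $K$ may contain corridors of bounded width, about which Cardy's formula says nothing. We deal with the second by replacing harmonic measure with a potential for which $K$ is only weakly absorbing.

\subsection{Crossings of rough domains}

We start with a crude bound that holds at every scale. Its proof is a standard extremal length argument; compare \cite{KS17}.

\begin{lemma}\label{lem:crude}
There is a $c_0>0$ such that the following holds. If $Q$ is a bounded conformal image of $(0,1)\times(0,\pi)$, then the probability that an open curve crosses $Q$ from left to right is at most $1-c_0$.
\end{lemma}

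\begin{proof}
Let $a$ be the infimum of the diameters of all left-right crossings of $Q$, open or not. Fix a crossing $\gamma$ of diameter less than $a+1$, and put $M=e^{20}$. Every top-bottom crossing meets $\gamma$. If all of them had diameter greater than $2M(a+1)$, they would all cross a fixed annulus with radii $a+1$ and $M(a+1)$. Their extremal length, which equals $\pi$, would then be at least $(\log M)/2\pi>\pi$. So some top-bottom crossing has diameter at most $2M(a+1)$. It meets every left-right crossing, and we apply (P1) to it.
\end{proof}

The {\em tile} of a vertex is the closed unit square centered at it. A {\em tiled domain} is a bounded, simply connected component $D$ of the complement of a union of tiles. Percolation in $D$ uses only the edges contained in $D$. These edges are at distance at least $1/2$ from $\partial D$.

Let $d_D$ be the hyperbolic metric of $D$, with curvature $-1$. By Koebe's theorem and the Schwarz lemma, its density at $x$ lies between $\frac12\dist(x,\partial D)^{-1}$ and $2\dist(x,\partial D)^{-1}$. So every edge in $D$ has hyperbolic length at most $4$.

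Let $\strip=\{w:|\Im w|<\pi/2\}$, with hyperbolic density $1/\cos(\Im w)$, and let $\phi:\strip\to D$ be a conformal bijection. We use $\phi^{-1}$ to draw the edges of $D$ in $\strip$. Since $\cos(\Im w)\le\min(1,\dist(w,\partial\strip))$, for every $\xi\in\partial\strip$ the functions
\begin{equation}\label{eq:osc}
   \Re w,\quad \log(\pi/2\pm\Im w),\quad \log|w-\xi|\qquad\text{vary by at most $4$ along each edge.}
\end{equation}
Let $\cE_\phi[a,b]$ be the event that an open curve joins $\{\Re w=a\}$ to $\{\Re w=b\}$. By \eqref{eq:osc}, such events are independent when their intervals are at distance at least $5$ from each other.

\begin{lemma}\label{lem:cardy}
There is a universal constant $C_0$, and for every $\ell\ge5$ a number $\rho(\ell)$, such that for all tiled domains $D$ and all $\phi$ as above,
\[
   |\phi'(0)|\ge\rho(\ell)\quad\Longrightarrow\quad\Pr(\cE_\phi[0,\ell])\le C_0e^{-\ell/3}.
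\]
\end{lemma}

\begin{proof}
We first move the crossing away from $\partial\strip$. This is the usual continuity argument for crossing events (see \cite{SS11}), carried out in the coordinates of $\strip$. Let $m>0$ and $\delta\in(0,1)$, and put $b=\pi/2-\delta$ and $R=[0,m]\times(-\pi/2,b]$. We claim that for percolation on any subset of the edges of $D$,
\begin{equation}\label{eq:push}
   \Pr(\cE_\phi[0,m+1])\le\Pr(\text{an open curve crosses $R$ from left to right})+\psi(\delta),
\end{equation}
where $\psi$ is a universal function with $\psi(\delta)\to0$ as $\delta\to0$.

Let $\cC$ be the union of the segment $\strip\cap\{\Re w=0\}$ and all open curves in $R$ that start on it. The set $\cC$ is determined by revealing only the edges that meet it, and the remaining edges are conditionally i.i.d. Suppose that $R$ is not crossed. Let $w^*$ be the rightmost point of $\cC$ on the line $\Im w=b$, and let $\sigma$ be the vertical segment from $w^*$ up to a point $\xi\in\partial\strip$. Let $U$ be the component of $\strip\setminus(\cC\cup\sigma)$ that contains $\{\Re w\ge m\}$.

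The set $\cC\cap R$ contains a curve from $\{\Re w=0\}$ to $w^*$, so $U$ is disjoint from $(0,\Re w^*)\times(b,\pi/2)$. Therefore, near any point of $\cC\setminus\sigma$, the set $U$ is contained in $R$. An open curve cannot enter $U$ from such a point, since its initial piece would belong to $\cC$. So open curves enter $U$ only from $\sigma$.

This has two consequences. First, a revealed open edge that meets $U$ also meets $\sigma$, and by \eqref{eq:osc} it lies within distance $e^4\delta$ of $\xi$. Second, on $\cE_\phi[0,m+1]$ there is an open curve in $U$ from $\sigma$ to distance $1$ from $\xi$. This curve crosses each of the half-annuli
\[
   \{w\in\strip:e^{-6j}<|w-\xi|<e^{-6j+1}\},\qquad j\ge1,\quad e^{-6j}>e^4\delta,
\]
using only unrevealed edges. By \eqref{eq:osc}, no edge meets two of these half-annuli. Each of them is a conformal image of $(0,1)\times(0,\pi)$, so Lemma~\ref{lem:crude} gives \eqref{eq:push}.

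Choose $\delta$ with $2\psi(\delta)\le e^{-\ell/3}$, and put $\delta'=e^{-4}\delta$. Apply \eqref{eq:push} with $m=\ell-1$. By \eqref{eq:osc}, a crossing of $R$ uses only edges contained in $\{\Im w\le\pi/2-\delta'\}$. Apply the reflection of \eqref{eq:push} to this set of edges, with $m=\ell-2$. We obtain
\[
   \Pr(\cE_\phi[0,\ell])\le\Pr(\text{$\phi(R')$ is crossed from left to right})+e^{-\ell/3},
\]
where $R'=[0,\ell-2]\times[-\frac\pi2+\delta',\frac\pi2-\delta']$.

Now consider any sequence of maps $\phi_k$ with $|\phi_k'(0)|\to\infty$, and let $x_k$ be a vertex closest to $\phi_k(0)$. Along a subsequence, the maps $(\phi_k-x_k)/|\phi_k'(0)|$ converge locally uniformly to a univalent map $\phi_\infty$. For large $k$, a crossing of $\phi_k(R')$, once rescaled, traverses the fixed Jordan quadrilateral
\[
   \phi_\infty\big([1,\ell-3]\times[-\tfrac\pi2+\tfrac{\delta'}2,\tfrac\pi2-\tfrac{\delta'}2]\big)
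\]
and stays away from its top and bottom sides. By Theorem~\ref{thm:input}(i), the limit superior of the probability of this event is at most $Ce^{-(\ell-4)/3}$. Since the sequence was arbitrary, the lemma holds with $C_0=Ce^{4/3}+2$.
\end{proof}

\subsection{A potential with weak absorption}

We may assume from now on that $n$ is large. Put $s=(\log n)^3$ and $\Omega=B(0,10n)$. For $K\subseteq\cS(3n)$, let $q_K$ equal $s^{-2}$ on the tiles of $K$ and $0$ elsewhere. Let $u_K\in H_0^1(\Omega)$ be the solution of
\begin{equation}\label{eq:pde}
   -\Delta u_K+q_Ku_K=n^{-2}.
\end{equation}
It is continuous and positive in $\Omega$. By the maximum principle it decreases as $K$ grows, so $u_K\le u_\emptyset\le25$.

If $K$ is anchored, then the union of the tiles of $K\cup(\Z^2\setminus\cS(3n))$ is connected. The components of its complement are therefore tiled domains. We call them the {\em domains of $K$}.

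\begin{lemma}\label{lem:harnack}
Let $K$ be anchored and write $u=u_K$.
\begin{enumerate}
\item[(a)] Suppose that $B(x,4\rho)\subseteq\Omega$ and that $q_K\le\rho^{-2}$ on $B(x,4\rho)$. Then
\[
   \inf_{B(x,\rho)}u\gtrsim\rho^2/n^2\qquad\text{and}\qquad\sup_{B(x,\rho)}u\lesssim\inf_{B(x,\rho)}u.
\]
In particular, this applies with $\rho=s$ whenever $|x|\le5n$.
\item[(b)] If $D$ is a domain of $K$ and $x,x'\in D$, then $u(x')\gtrsim e^{-d_D(x,x')}u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $y\mapsto(16\rho^2-|y-x|^2)/(20n^2)$ is a subsolution of \eqref{eq:pde} on $B(x,4\rho)$ and vanishes on its boundary. This gives the first bound. The inhomogeneous Harnack inequality \cite[Theorems 8.17 and 8.18]{GT01} states that $\sup_{B(x,\rho)}u\lesssim\inf_{B(x,\rho)}u+\rho^2n^{-2}$, and the second bound follows.

(b) Let $F$ map the unit disk conformally onto $D$, with $F(0)=x$. Apply (a) with $\rho=\dist(x,\partial D)/4$. By Koebe's distortion theorem, $u(F(w))\gtrsim u(x)$ for $|w|\le1/20$. The function $u\circ F$ is positive and superharmonic, so the minimum principle gives $u(F(w))\gtrsim u(x)\log(1/|w|)$ for $|w|\ge1/20$. Finally,
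\[
   \log\frac1{|w|}\ge\frac{1-|w|}{1+|w|}=e^{-d_D(x,F(w))}.\qedhere
\]
\end{proof}

The next lemma plays the role of Hadamard's formula.

\begin{lemma}\label{lem:hadamard}
For sets $K_t$ as in Theorem~\ref{thm:six}, we have
$\sum_{t\ge0}\sum_{z\in K_t\setminus K_{t-1}}u_{K_t}(z)^2\lesssim s^2$.
\end{lemma}

\begin{proof}
Write $u_t=u_{K_t}$ and $q_t=q_{K_t}$. Test the equation for $u_t$ against $u_{t-1}$, test the equation for $u_{t-1}$ against $u_t$, and subtract. This gives
\[
   n^{-2}\int_\Omega(u_{t-1}-u_t)=\int_\Omega(q_t-q_{t-1})\,u_tu_{t-1}
   \ge\int_\Omega(q_t-q_{t-1})\,u_t^2
   \gtrsim s^{-2}\sum_{z\in K_t\setminus K_{t-1}}u_t(z)^2,
\]
where the last step uses Lemma~\ref{lem:harnack}(a). The left-hand sides sum to at most $n^{-2}\int_\Omega u_\emptyset\lesssim1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:six}}

By Lemma~\ref{lem:hadamard}, it suffices to show that for every $\e>0$, every anchored $K$ and every $z\in\cS(n)$,
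\begin{equation}\label{eq:compare}
   \alpha(z,K)\lesssim_\e n^\e\,u_K(z)^{1/3}.
\end{equation}
Write $u=u_K$. Fix a neighbor $y\notin K$ of $z$, and let $D$ be the domain of $K$ containing $y$. We must bound the probability that $y$ is joined in $D$ to some vertex $v$ with $|v-y|\ge n-1$. By Lemma~\ref{lem:harnack}(a), we have $n^{-2}\lesssim u(y)\lesssim u(z)$. In particular, error terms of size $n^{-2/3}$ are harmless.

\paragraph{Hyperbolically distant endpoints}
Suppose that $d_D(y,v)>(\log n)^2$. Choose $\phi$ with $\phi(0)=y$ and $\phi(d_D(y,v))=v$. A connection from $y$ to $v$ implies the independent events $\cE_\phi[6j,6j+1]$ for $0\le j<\lfloor(\log n)^2/6\rfloor$. By Lemma~\ref{lem:crude} and a union bound, for large $n$ all such $v$ together contribute at most $n^{-1}$.

\paragraph{Reduction to few targets}
Put $\rho_1=(n-1)/(2(\log n)^2)$. Let $W$ be a maximal $(\rho_1/4)$-separated subset of $\{x\in D:\dist(x,\partial D)\ge\rho_1\}$. Then $|W|\lesssim(\log n)^4$. By Lemma~\ref{lem:harnack}(a),
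\begin{equation}\label{eq:target}
   u(x)\gtrsim(\log n)^{-4}\qquad\text{for all }x\in W.
\end{equation}
Let $\ell\ge10$ be a constant, to be chosen in terms of $\e$. For $x\in W$, put $\Lambda_x=d_D(y,x)$, choose $\phi_x$ with $\phi_x(0)=y$ and $\phi_x(\Lambda_x)=x$, and define
\[
   \cE_x=\bigcap_{0\le j<\lfloor\Lambda_x/\ell\rfloor}\cE_{\phi_x}[j\ell,(j+1)\ell-5].
\]
An empty intersection is the sure event.

Suppose that $y$ is joined to $v$, where $|v-y|\ge n-1$ and $d_D(y,v)\le(\log n)^2$. By the lower bound on the hyperbolic density, the geodesic from $y$ to $v$ contains a point $x'$ with $\dist(x',\partial D)\ge\rho_1$. Some $x\in W$ then has $d_D(x,x')\le1$, and so $\Lambda_x\le(\log n)^2+1$.

Vertical segments in $\strip$ are geodesics, and distinct geodesics meet at most once. Hence $\Re\phi_x^{-1}$ is monotone along the geodesic from $y$ to $v$. It vanishes at $y$ and is at least $\Lambda_x-1$ at $x'$. If $\Lambda_x>1$, it is therefore at least $\Lambda_x-1$ at $v$. In every case $\cE_x$ occurs. It remains to bound $\Pr(\cE_x)$ for $x\in W$ with $\Lambda_x\le(\log n)^2+1$.

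\paragraph{Comparison along a geodesic}
Fix such an $x$ and write $\phi=\phi_x$. Call an index $0\le j<\lfloor\Lambda_x/\ell\rfloor$ {\em wide} if $|\phi'(j\ell)|\ge\rho(\ell-5)$, and {\em narrow} otherwise. Let $k$ be the number of wide indices. By independence and Lemma~\ref{lem:cardy},
\begin{equation}\label{eq:wide}
   \Pr(\cE_x)\le(C_2e^{-\ell/3})^k,
\end{equation}
where $C_2$ is universal.

If $j$ is narrow, then by Koebe's distortion theorem the curve $\phi([j\ell,(j+1)\ell])$ has Euclidean length $O_\ell(1)$. The total length of these curves is $O_\ell((\log n)^2)$, which is less than $s$ for large $n$. So by Lemma~\ref{lem:harnack}(a), $u$ changes by at most a universal factor across each maximal run of narrow indices. There are at most $k+1$ such runs. Across each wide interval $[j\ell,(j+1)\ell]$, and across the final interval of length less than $\ell$, we use Lemma~\ref{lem:harnack}(b). Altogether,
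\[
   u(y)\ge c^{2k+2}e^{-(k+1)\ell}\,u(x)
\]
for a universal $c>0$. Together with \eqref{eq:target} and \eqref{eq:wide}, this gives
\[
   \Pr(\cE_x)\lesssim_\ell C_3^k\,(\log n)^{4/3}\,u(y)^{1/3},
\]
where $C_3$ is universal.

Choose $\ell$ so large that $C_2\le e^{\ell/12}$ and $C_3\le e^{\e\ell/6}$. If $k\ell\le3\log n$, then $C_3^k\le n^{\e/2}$. Otherwise \eqref{eq:wide} gives $\Pr(\cE_x)\le e^{-k\ell/4}\le n^{-3/4}$. Summing over $x$ proves \eqref{eq:compare}. \qed

\section{Lanes in the incipient infinite cluster}

We now bound $\lambda(r)$ for the IIC. It is convenient to begin with a Euclidean version of lanes. Given a percolation configuration and $A\subseteq\Z^2$, let $B_t$ be the set of vertices joined to $A$ by an open path of length at most $t$. Put $B_{-1}=\emptyset$.

\begin{definition}[Gates]
A vertex $z$ is an {\em $n$-gate for $A$} if, for some $t\ge0$, we have $z\in B_t\setminus B_{t-1}$ and:
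\begin{enumerate}
\item[(G1)] an open path in $B_t$ joins $z$ to $z+\partial\cS(4n)$;
\item[(G2)] an open path that meets $B_t$ only at $z$ joins $z$ to $z+\partial\cS(n)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:gates}
Fix $A\subseteq\Z^2$, and condition $\Pr$ on arbitrary states of the edges not contained in $\cS(3n)$. For every $\e>0$, the expected number of $n$-gates in $\cS(n)$ is at most $C_\e n^\e(n^2\pi_1(n))^{5/6}$.
\end{theorem}

\begin{proof}
Let $K_t$ be the set of vertices joined to $\partial\cS(3n)$ by an open path in $B_t\cap\cS(3n)$. These sets are anchored and increase with $t$. Put $I_t=(K_t\setminus K_{t-1})\cap\cS(n)$. By (G1), a gate in $\cS(n)\cap(B_t\setminus B_{t-1})$ belongs to $I_t$.

The sets $B_t$, $K_t$ and $I_t$ are determined by revealing the edges with an endpoint in $B_t$. The other edges of $\cS(3n)$ are conditionally i.i.d. Since $K_t\subseteq B_t$, a vertex $z\in I_t$ satisfies (G2) with conditional probability at most $\alpha(z,K_t)$. By H\"older's inequality and Theorem~\ref{thm:six}, applied to each realization of the sets $K_t$, the expected number of gates is at most
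\[
   \E\sum_t\sum_{z\in I_t}\alpha(z,K_t)\lesssim_\e n^\e\,\E\Big[\Big(\sum_t|I_t|\Big)^{5/6}\Big].
\]
The sets $I_t$ are disjoint, and all of their vertices are connected to $\partial\cS(3n)$. Hence $\E\sum_t|I_t|\lesssim n^2\pi_1(n)$, and Jensen's inequality completes the proof.
\end{proof}

To pass from gates to lanes we need an upper bound on chemical distances. Let $Z_n$ be the largest graph diameter of a component of the open subgraph of $\cS(n)$. The use of three-arm points to bound chemical distances is classical \cite{KZ93,MZ05,DHS16}, and the moment estimate below follows \cite{Kes86a,Ngu88}. We include a proof because we need all pairs of vertices at once.

\begin{lemma}\label{lem:diam}
Suppose that $\pi_3(n)\le n^{-\theta+o(1)}$, where $0\le\theta\le1$. Then for all $\e,p>0$,
\[
   \Pr(Z_n\ge n^{2-\theta+\e})\lesssim_{\theta,\e,p}n^{-p}.
\]
\end{lemma}

\begin{proof}
Call an event {\em likely} if its complement has probability $O(n^{-p})$ for every $p$. Let $\cA(v,m)$ be the event defining $\pi_3(m)$, translated to $v$.

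{\em Counting three-arm points.} For vertices $v_1,\dots,v_k$, put $r_i=\min(m,\min_{j<i}\|v_i-v_j\|_\infty)$, and set $\pi_3(0)=1$. We claim that
\begin{equation}\label{eq:multi}
   \Pr\Big(\bigcap_{i\le k}\cA(v_i,m)\Big)\lesssim_k\prod_{i\le k}\pi_3(r_i).
\end{equation}
For each pairwise distance $\delta$, remove the interval $(\delta/8,8\delta)$ from $[8,m/8]$. At most $k^2$ intervals $[a,b]$ remain. For each of them, every pairwise distance is at most $a/8$ or at least $8b$. For each such interval and each $i$ with $r_i\ge b$, take the square annulus around $v_i$ with radii $a$ and $b$. These annuli are disjoint, and on the event in \eqref{eq:multi} each is crossed by three arms. For fixed $i$, the chosen intervals cover $[1,r_i]$ except for $O_k(1)$ gaps of ratio $O_k(1)$. Independence and (P2) give \eqref{eq:multi}.

Let $Y_m$ be the number of $v\in\cS(m)$ for which $\cA(v,m)$ holds. Summing \eqref{eq:multi} over $v_k,\dots,v_1$, in this order, gives $\E Y_m^k\le m^{(2-\theta)k+o(1)}$ for every $k$. By Markov's inequality and a union bound, the following event is likely:
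\begin{equation}\label{eq:boxes}
   \#\{v\in x+\cS(m):\cA(v,m)\}\le n^{\e/2}m^{2-\theta}\qquad\text{for all }x\in\cS(n),\ 1\le m\le n.
\end{equation}

{\em Two vertices on a common face.} Let $\Gamma$ be a component of the open subgraph of $\cS(n)$, viewed as a plane graph. Let $x,y$ be vertices on the boundary of a face $F$ of $\Gamma$. This boundary is connected, so it contains a simple path $\gamma$ from $x$ to $y$. For a vertex $v$, let $m(v)$ be its $\ell^\infty$ distance from $\{x,y\}\cup\partial\cS(n)$.

If $v\in\gamma$ and $m(v)\ge1$, then $\cA(v,m(v))$ holds. Indeed, $\gamma$ supplies the two open arms. For the closed arm, follow the boundary walk of $F$ from $v$ until it reaches $\{x,y\}\cup\partial\cS(n)$. The unit squares on the side of $F$ along this walk form a dual path. It crosses only edges of $\cS(n)$ that touch $\Gamma$ and do not belong to it, and such edges are closed.

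For $m\le n$, the vertices of $\cS(n)$ with $m(v)<2m$ are covered by $O(n/m)$ translates of $\cS(m)$. Summing over dyadic $m$, we find that on the event \eqref{eq:boxes},
\begin{equation}\label{eq:face}
   \dist_\Gamma(x,y)\le|\gamma|\lesssim n+\sum_m\frac nm\,n^{\e/2}m^{2-\theta}\lesssim n^{2-\theta+\e/2}\log n.
\end{equation}

{\em Arbitrary pairs.} For $x\in\cS(n)$, put $x^*=x+(\frac12,\frac12)$. Let $N(x)$ be the least number of open edges of $\cS(n)$ crossed by a dual path from $x^*$ to the exterior of $\cS(n)$. By planar duality, there are $N(x)$ edge-disjoint open circuits in $\cS(n)$ around $x^*$. For each such circuit there is a $j\le\log_2(2n)$ such that the circuit lies in $x+\cS(2^{j+1})$ and has diameter at least $2^j$. By (P1) and the BK inequality, the probability of $k$ disjoint circuits with the same $j$ is at most $(1-c)^k$. It is therefore likely that $N(x)\lesssim(\log n)^3$ for all $x\in\cS(n)$.

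For $x,y\in\Gamma$, some dual path from $x^*$ to $y^*$ crosses at most $N(x)+N(y)$ edges of $\Gamma$. Choosing an endpoint of each crossed edge gives a sequence of vertices from $x$ to $y$ in which consecutive terms lie on a common face of $\Gamma$. By \eqref{eq:face}, it is likely that $Z_n\lesssim n^{2-\theta+\e/2}(\log n)^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A\subseteq\Z^2$ be an i.i.d.\ set of any density, independent of the configuration. We keep the symbols $\Pr$ and $\nu$ for the joint laws. Put $V(n)=n^2\pi_1(n)$. We first show that, uniformly in the density,
\begin{equation}\label{eq:iic-gate}
   \nu(0\text{ is an $n$-gate})\lesssim_\e n^\e\,V(n)^{-1/6}.
\end{equation}
Fix $t_0$, and let $E_z$ be the event that $z$ is an $n$-gate and $z\in B_{t_0}$. This is a cylinder event. Let $N\ge10n$. If a vertex $z\in\cS(n)$ is connected to $z+\partial\cS(N)$, then $\partial\cS(3n)$ is connected to $\partial\cS(N-n)$ by edges not contained in $\cS(3n)$. By translation invariance and Theorem~\ref{thm:gates},
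\begin{align*}
   |\cS(n)|\,\Pr\big(E_0,\ 0\leftrightarrow\partial\cS(N)\big)
   &=\sum_{z\in\cS(n)}\Pr\big(E_z,\ z\leftrightarrow z+\partial\cS(N)\big)\\
   &\lesssim_\e n^\e\,V(n)^{5/6}\,\pi_1(3n,N-n).
\end{align*}
By (P2), $\pi_1(3n,N-n)\lesssim\pi_1(N)/\pi_1(n)$. Divide by $\pi_1(N)$, and let $N\to\infty$ and then $t_0\to\infty$. This proves \eqref{eq:iic-gate}.

Next, suppose that $0$ is an $r$-lane for $A\cap V(G)$, and put $t=\dist_G(0,A\cap V(G))$. A geodesic from $0$ to $A$ lies in $B_t$. The path in the definition of a lane meets $B_t$ only at $0$. Both paths end at chemical distance at least $r$ from $0$, so if $Z_{4n}<r$ they both leave $\cS(4n)$. Therefore
\begin{equation}\label{eq:lane-gate}
   \{0\text{ is an $r$-lane}\}\subseteq\{0\text{ is an $n$-gate}\}\cup\{Z_{4n}\ge r\}.
\end{equation}
Take $n=\lfloor\frac14r^{1/(2-\eta_3+\e)}\rfloor$. By independence and (P2), $\nu(Z_{4n}\ge r)\lesssim\Pr(Z_{4n}\ge r)/\pi_1(n)$. By Lemma~\ref{lem:diam}, this decays faster than any power of $n$. Since $V(n)=n^{2-\eta_1+o(1)}$ and $\e$ is arbitrary, \eqref{eq:iic-gate} and \eqref{eq:lane-gate} show that the degree-biased IIC satisfies
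\[
   \lambda(r)\le r^{-\eta+o(1)},\qquad\eta=\frac{2-\eta_1}{6(2-\eta_3)}=\frac{91}{384}.
\]
Assumption~\ref{ass:general} holds with $d=2$, so Theorem~\ref{thm:general} completes the proof.
\end{proof}

\begin{remark}[Without conformal invariance]\label{rem:rsw}
A gate has two disjoint open arms, so (P2) alone gives $\nu(0\text{ is an $n$-gate})\lesssim\pi_2(n)/\pi_1(n)$. Using this in place of \eqref{eq:iic-gate} yields
\[
   \underline\beta^*\ge2+\frac{\eta_{21}}{2-\theta}
\]
for every $\theta$ as in Lemma~\ref{lem:diam}, with no appeal to Theorem~\ref{thm:input}. Since $\pi_3\le\pi_2\le\pi_1^2$, this is already a strict improvement of \eqref{eq:GL}.
\end{remark}

\subsection{Random walk on the backbone}\label{sec:backbone}

Let $\sfB_N$ be the set of vertices of $\cS(2N-1)$ that are joined to $\partial\cS(2N)$ by two open paths, disjoint except at their starting point. Choose $z\in\cS(N)$ uniformly at random, condition on $z\in\sfB_N$, and translate $z$ to the origin. Let $\nu_{\sfB}$ be any subsequential weak limit of the joint law of the configuration and the set $\sfB_N$. Under $\nu_{\sfB}$, let $G$ be the open cluster of the origin, and let $H$ be the subgraph of $G$ induced by the limiting set. We call $H$ the {\em incipient infinite backbone}. Theorem~\ref{thm:backbone} holds for every such limit.

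\begin{proof}[Proof of Theorem~\ref{thm:backbone}]
Let $v$ be an inner vertex of a simple open path in $\cS(2N-1)$ whose endpoints lie in $\sfB_N$. No single other vertex separates $v$ from $\partial\cS(2N)$, so $v\in\sfB_N$ by Menger's theorem. This property passes to the limit. Hence $H$ is connected, and $\dist_H=\dist_G$ on $V(H)$.

By (P2), $\Pr(z\in\sfB_N)$ is of order $\pi_2(N)$, uniformly over $z\in\cS(N+1)$. Consider the oriented open edges within $\sfB_N$ whose tail lies in $\cS(N)$. Their expected number is of order $N^2\pi_2(N)$. This collection is invariant under reversal, apart from edges leaving $\cS(N)$, whose expected number is $O(N\pi_2(N))$. So $(G,H,0)$ is reversible once its law is biased by $\deg_H(0)\in\{2,3,4\}$.

Cover $\cS(N)$ by $O((N/n)^2)$ translates $x+\cS(n)$ with $x\in\cS(N)$. If such a translate meets $\sfB_N$, then two disjoint open paths cross from $x+\partial\cS(3n)$ to $x+\partial\cS(N)$, using edges not contained in $x+\cS(3n)$. With $E_z$ as in the previous proof, Theorem~\ref{thm:gates} and (P2) give
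\[
   \sum_{z\in\cS(N)}\Pr(E_z,\ z\in\sfB_N)\lesssim_\e\frac{N^2}{n^2}\,n^\e\,V(n)^{5/6}\,\frac{\pi_2(N)}{\pi_2(n)}.
\]
Dividing by $N^2\pi_2(N)$ and passing to the limit, we obtain
\[
   \nu_{\sfB}(0\text{ is an $n$-gate})\lesssim_\e n^\e\,\frac{V(n)^{5/6}}{n^2\pi_2(n)}\le n^{-(121/288-\eta_2)+\e+o(1)}.
\]
Also $\nu_{\sfB}(Z_{4n}\ge r)\lesssim\Pr(Z_{4n}\ge r)/\pi_2(n)$. As before, \eqref{eq:lane-gate} and Lemma~\ref{lem:diam} give $\lambda(r)\le r^{-\eta+o(1)}$, now with $\eta=\max\big(0,\frac34(\frac{121}{288}-\eta_2)\big)$. Theorem~\ref{thm:general} completes the proof.
\end{proof}

\end{document}
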